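\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\bon}{\widehat{\beta}_{\mathrm{on},r}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\tO}{\widetilde{O}}

\title{\bf Inference in High-dimensional Generalized Linear Models with Arbitrarily Ordered Streaming Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

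\begin{document}
\maketitle

\begin{abstract}
We study inference for one coefficient of an $s$-sparse generalized linear model with $p$ covariates when $N$ observations are seen only once. The covariate distribution may change arbitrarily along the stream. Apart from boundedness, the design conditions concern only the total information at the time of the query. We construct an online debiased lasso that is asymptotically normal whenever $s\log p=o(\sqrt N)$, with variance no larger than that of the offline debiased lasso. It needs no condition on the batches and no sparsity of the inverse information matrix. Up to logarithmic factors it uses $s^2p$ bits of memory. For $s^2\le p$ we prove that this much is necessary for root-$N$ estimation, even if the covariate distribution changes only once. For estimation at the lasso rate the threshold is $sp$. The procedure runs in polynomial time when the initial segments of the stream are well conditioned, which includes identically distributed data. With more memory it runs in polynomial time for every order.
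\end{abstract}

\noindent{\it Keywords:} Confidence interval, heterogeneous data, linear sketch, memory lower bound, online debiased lasso.

\section{Introduction}
The order in which data arrive is rarely random. Sites join a study at different times, user populations drift, and records are often sorted by a covariate. An offline analysis is indifferent to this order. An online analysis must decide what to retain from early observations before it knows what the later ones will look like.

For static data, the debiased lasso gives confidence intervals for individual coefficients of a sparse regression \citep{ZZ,vdG,JM}. The natural limit of this theory is $s\log p=o(\sqrt N)$; see \citet{CG} for the lower bound in the Gaussian linear model. Building on renewable estimation \citep{LS}, \citet{LHLH} introduced an online debiased lasso for generalized linear models (GLMs) that stores a $p\times p$ matrix. Their main theorem gives asymptotic normality for i.i.d.\ data in $b=o(\log N)$ batches, the first of which must be large, provided that for some $\epsilon>0$
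\begin{equation}\label{eq:old}
s^2\log p\,\log N=o(N^{1/2-\epsilon}),\qquad s\,s_r\log p=o(N^{1/2-\epsilon}).
\end{equation}
Here $s_r$ is the sparsity of the relevant column of the inverse information matrix. They ask whether similar results hold for non-homogeneous streams.

Several of these restrictions have since been relaxed. \citet{ADL} reduce the storage to $O(p)$ numbers by computing the lasso and a nodewise lasso with stochastic gradients. \citet{Gao} remove the bound on $b$ for estimation, when every batch has size of order $s\log p$ or more. \citet{Ham} obtain Wald and score tests under a minimum signal condition on the nuisance coefficients. All three assume i.i.d.\ observations, so that an early part of the stream already gives a good estimate of the parameter. In an arbitrary order, the parameter may be unidentifiable from the first half of the stream. Memory lower bounds are known for estimation and prediction in linear regression \citep{SD,DKS}, but they do not address this inference problem.

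We answer the question of \citet{LHLH} for heterogeneous covariates and determine the memory that the answer requires. Our contributions are as follows.
\begin{enumerate}
\item[(i)] We construct an online debiased lasso that is asymptotically normal for arbitrary covariate distributions and arbitrary batches. Condition \eqref{eq:old} is replaced by $s\log p=o(\sqrt N)$, and $s_r$ is unrestricted.
\item[(ii)] The procedure needs $\tO(s^2p)$ bits. For $s^2\le p$, no procedure with $o\{s^2p/\log(pN)\}$ bits is root-$N$ consistent, even for one coefficient specified in advance.
\item[(iii)] For estimating the whole vector at the lasso rate, $\tO(sp)$ bits suffice and $o(sp)$ bits do not.
\end{enumerate}

Section~\ref{sec:method} describes the procedure and Section~\ref{sec:theory} states the results. Section~\ref{sec:disc} discusses what remains open. The proofs are in the Appendix.

\subsection{Notation}
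We write $e_j$ for the $j$th standard basis vector, $x_{-r}$ for $x$ without its $r$th entry, and $\ell=\log(pN)$. The symbol $\tO$ hides powers of $\ell$. Constants $c,C>0$ depend only on the response family and the constants in the assumptions, and may change from line to line. Limits are taken along sequences of models with $N,p\to\infty$.

\section{Methodology}\label{sec:method}
Suppose that $b$ batches have delivered independent observations $(x_i,y_i)$, $i=1,\dots,N$. We process them one at a time, so the batch boundaries play no role. The laws of the $x_i\in\R^p$ may all differ and may be point masses. Given $x_i$, the response follows a nondegenerate GLM with canonical link and fixed dispersion $\phi$, with density
\[
f_0(y;\phi)\exp[\{y\eta_i-\Phi(\eta_i)\}/\phi],\qquad \eta_i=x_i^\top\beta^0.
\]
Put $g=\Phi'$ and $\varepsilon_i=y_i-g(\eta_i)$. The support $S$ of $\beta^0$ has at most $s$ elements, where $1\le s\le N$.

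The $\eta_i$ will lie in a compact interval $I_0$ interior to the natural parameter space. Fix a second such interval $I$ that contains $I_0$ in its interior. Outside $I$ we continue $g$ along its tangent lines, and $\Phi$ accordingly. This leaves the model unchanged and makes $g'$ Lipschitz on $\R$, with $0<c_g\le g'\le C_g$.

Each observation is independently assigned to a \emph{training set} $\mT$ with probability $\rho$. Before this assignment it receives an \emph{anchor} $a_i\in I$. This is a prediction of $\eta_i$ computed from $x_i$, the earlier training observations and independent random numbers. The quality of the anchors is measured by
\[
R_N=\sum_{i=1}^N(a_i-\eta_i)^2 .
\]
This quantity can be kept small even while $\beta^0$ is unidentifiable, as Theorem~\ref{thm:anchor} will show.

\subsection{Online lasso estimator}
We store $T_0=\sum_{i\in\mT}x_i\{y_i-g(a_i)\}$. By reservoir sampling \citep{Vitter} we also store $(x_i,a_i)$ for $m$ independent uniform draws $i_1,\dots,i_m$ from $\mT$. The online lasso estimator $\hb$ minimizes $\widetilde L(\beta)+\lambda\|\beta\|_1$, where
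\begin{equation}\label{eq:lasso}
\widetilde L(\beta)=\frac1m\sum_{t=1}^m\{\Phi(x_{i_t}^\top\beta)-g(a_{i_t})x_{i_t}^\top\beta\}-\frac{T_0^\top\beta}{|\mT|}.
\end{equation}
We set $\hb=0$ if there is no minimizer. The loss \eqref{eq:lasso} is convex, and the anchors act as control variates. Related devices are used by \citet{JLY}, \citet{Quiroz} and \citet{Yang}.

\subsection{Online debiased lasso}
From the observations outside $\mT$ we keep a uniform sample of size $2k$ without replacement. An observation that this reservoir rejects or evicts joins the \emph{main set} $\mM$, updates the sums below, and is discarded. Let $n=|\mM|$ and store $T=\sum_{i\in\mM}x_i\{y_i-g(a_i)\}$. The score of the main set at $\beta$ in direction $u$ is $u^\top T-\Gamma(u,\beta)$, where
\[
\Gamma(u,\beta)=\sum_{i\in\mM}(x_i^\top u)\{g(x_i^\top\beta)-g(a_i)\}.
\]

\paragraph{A sketch of the score.}
The relevant $u$ and $\beta$ are known only at the query, so we keep a sketch of the function $\Gamma$. Choose a smooth periodic function that equals $g$ on $I$. Write it as $\sum_{j\in\mathbb Z}c_je^{\im\omega_j\eta}$ with $\omega_j=j\omega_1$, so that $\sum_jj^2|c_j|<\infty$. For each $1\le|j|\le m$ we keep $m_j=\lceil m/j^2\rceil$ independent cells, at most $6m$ in all. A cell of frequency $\omega_j$ draws, for each $i\in\mM$, independent Poisson variables $\xi_i,\xi_i'$ with mean $\nu_j=1/(\rho m\omega_j^2)$. It stores
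\[
Y=\sum_{i\in\mM}\Big(\frac{\xi_i}{\nu_j}-1\Big)e^{\im\omega_ja_i}x_i,\qquad (Z,Z_0)=\sum_{i\in\mM}(\xi_i-\xi_i')(x_i,a_i).
\]
With $\operatorname{av}_j$ denoting the average over the cells of frequency $\omega_j$, define
\[
\widehat\Gamma(u,\beta)=\operatorname{Re}\sum_{1\le|j|\le m}c_j\,
\frac{\operatorname{av}_j\{u^\top Y\,e^{\im\omega_j(Z^\top\beta-Z_0)}\}}
{\max[1/3,\ \operatorname{av}_j\cos\{\omega_j(Z^\top\beta-Z_0)\}]}.
\]
Fourier decomposition with symmetric Poisson multipliers is due to \citet{Wang}; see also \citet{PW}. The extra sum $Y$ adapts that idea to a score whose direction is chosen afterwards.

\paragraph{The projection direction.}
We use the following fact about online linear optimization. On an $\ell_1$-ball of radius $A$ in $\R^p$, the AdaHedge algorithm chooses a point $z_t$ from the loss vectors $h_1,\dots,h_{t-1}$ in time $O(p)$. For every sequence $(h_t)$ and every $z$ in the ball,
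\begin{equation}\label{eq:regret}
\sum_th_t^\top(z_t-z)\le CA\Big(\log p\sum_t\|h_t\|_\infty^2\Big)^{1/2}
\end{equation}
\citep{deRooij,Orabona}. Put the reservoir in uniformly random order $(\tx_t,\ty_t)$, $t=1,\dots,2k$, and let
\[
A=\sqrt{\rho k/\log p},\qquad B=\rho\sqrt{k/(N\log p)}.
\]
For $t=1,\dots,k$ we run two copies of AdaHedge together. The first chooses $u_t$ with $u_{t,r}=1$ and $\|u_{t,-r}\|_1\le A$. The second chooses $\beta_t$ with $\|\beta_t-\hb\|_1\le B$. With $v_t=\tx_t^\top u_t$ and $w_t=g'(\tx_t^\top\beta_t)$, their loss vectors are
\[
h_t=w_tv_t\tx_{t,-r},\qquad h_t'=|v_t|\{g(\tx_t^\top\beta_t)-\ty_t\}\tx_t .
\]
The first copy makes the residuals $v_t$ nearly orthogonal to the other covariates, as in the reduction of approachability to regret minimization \citep{ABH}. The second improves the fit where $|v_t|$ is large, which controls the curvature of $g$. Set
\begin{gather*}
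\bar u=\frac1k\sum_{t=1}^ku_t,\qquad \htau=\frac1k\sum_{t=1}^kw_tv_t\tx_{t,r},\\
\widehat D=\frac1k\sum_{t=1}^kv_t\{g(\tx_t^\top\hb)-g(\tx_t^\top\beta_t)-w_t\tx_t^\top(\hb-\beta_t)\}.
\end{gather*}
The online debiased lasso estimator and its variance estimate are
\begin{align}
\bon&=\hb_r+\frac1{\htau}\bigg\{\frac{\bar u^\top T-\widehat\Gamma(\bar u,\hb)}n+\widehat D\bigg\},\label{eq:est}\\
\widehat\sigma^2&=\frac1{k\htau^2}\sum_{t=k+1}^{2k}(\tx_t^\top\bar u)^2\{\ty_t-g(\tx_t^\top\hb)\}^2.\label{eq:var}
\end{align}

\subsection{Algorithm}
\begin{enumerate}
\item When an observation arrives, compute its anchor and decide whether it belongs to $\mT$.
\item If it does, update the anchor rule, $T_0$ and the $m$ draws.
\item If it does not, offer it to the reservoir. Add any rejected or evicted observation to $T$ and to the cells.
\item At a query, compute $\hb$, then $(\bar u,\htau,\widehat D)$, and then \eqref{eq:est} and \eqref{eq:var}. Report $\bon\pm z_{\alpha/2}\widehat\sigma/\sqrt N$, where $z_{\alpha/2}$ is the upper normal quantile.
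\end{enumerate}
Apart from the anchor rule, this stores $O\{(m+k)p\}$ numbers and takes polynomial time. The stored quantities do not depend on $r$, so the coefficient need not be specified before the query.

\section{Asymptotic properties}\label{sec:theory}
Let $J_N=N^{-1}\sum_{i\le N}\E\{g'(\eta_i)x_ix_i^\top\}$ be the average information matrix. Call a matrix $J$ \emph{compatible} if $\|u_S\|_1^2\le Cs\,u^\top Ju$ whenever $\|u_{S^c}\|_1\le3\|u_S\|_1$.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item[(A1)] $\|x_i\|_\infty\le K$ and $\eta_i\in I_0$ for all $i$.
\item[(A2)] $J_N$ is compatible.
\item[(A3)] Some $\theta\in\R^p$ satisfies $\|J_N\theta-e_r\|_\infty\le C\sqrt{\log p/N}$ and $\theta^\top J_N\theta\le V$, where $V=O(1)$.
\end{enumerate}
\end{assumption}

These conditions do not depend on the order of the observations. If the smallest eigenvalue of $J_N$ is bounded away from zero, then (A2) and (A3) hold with $V=(J_N^{-1})_{rr}$. They therefore cover the designs of \citet{LHLH}. The weaker form (A3), which follows \citet{JM}, also allows fixed designs with $p>N$. Tuning parameters may depend on the bound $s$, the horizon $N$ and the constants in the assumptions.

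\begin{theorem}\label{thm:lasso}
Condition on the covariates and on $\mT$. Assume (A1), and suppose that $\Sigma_\mT=|\mT|^{-1}\sum_{i\in\mT}x_ix_i^\top$ is compatible. Let $\log p\le\zeta\le|\mT|$, $\lambda=C_1\sqrt{\zeta/|\mT|}$ and $m\ge\max(3,C_2s\zeta\log^3m)$, where $C_1,C_2$ are large constants. For every $\bar R>0$, with probability at least $1-P(R_N>\bar R)-C(e^{-\zeta}+\bar R/m)$,
\[
\|\hb-\beta^0\|_1\le Cs\lambda,\qquad(\hb-\beta^0)^\top\Sigma_\mT(\hb-\beta^0)\le Cs\lambda^2 .
\]
\end{theorem}

The next theorem supplies the anchors. The four rules are defined in its proof.

\begin{theorem}\label{thm:anchor}
Assume (A1), (A2) and $1/\log N\le\rho\le1$.
\begin{enumerate}
\item[(a)] A rule storing $\tO(sp)$ numbers achieves $R_N=O_p(s\ell^5/\rho)$.
\item[(b)] Suppose that $J_{N'}$ is compatible for all $Cs^2\ell\le N'\le N$. Then a polynomial-time rule storing $\tO(s^2p)$ numbers achieves $R_N=O_p(s^2\ell^2/\rho)$.
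\item[(c)] A polynomial-time rule storing $O(p)$ numbers achieves $R_N=O_p(\sqrt{sN\log p}/\rho)$.
\item[(d)] A polynomial-time rule storing $O(p^2)$ numbers achieves $R_N=O_p\{p(\|\beta^0\|_2^2+\log N)/\rho\}$.
\end{enumerate}
\end{theorem}

We can now state the main result, in which $\hb$ is computed with $\zeta=\log p$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. Suppose that $\rho\to0$, $k=o(N)$, $k\le m$, and
\[
s^2\log^2p=o(\rho^3k),\qquad R_N=o_p(\rho m).
\]
Then
\[
\htau\sqrt N(\bon-\beta_r^0)=\frac1{\sqrt N}\sum_{i\in\mM}(x_i^\top\bar u)\varepsilon_i+o_p(1).
\]
Moreover, $\sqrt N(\bon-\beta^0_r)/\widehat\sigma$ converges in distribution to $\mathcal N(0,1)$, and $\widehat\sigma^2\le\phi V+o_p(1)$.
\end{theorem}

If $s\log p=o(\sqrt N)$, let $\rho\ge1/\log N$ tend to zero so slowly that $k=\lceil s^2\log^2p/\rho^4\rceil=o(N)$. Take $m=\lceil s^2\ell^5/\rho^4\rceil$ with rule (a) or (b). With rule (c) or (d), add to $m$ the corresponding bound on $R_N$ divided by $\rho^2$. This gives the following corollary.

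\begin{corollary}\label{cor}
Under Assumption~\ref{ass} and $s\log p=o(\sqrt N)$, the conclusions of Theorem~\ref{thm:main} hold for a procedure that stores $\tO(s^2p)$ numbers. Under the condition of Theorem~\ref{thm:anchor}(b), and in particular for i.i.d.\ data, it runs in polynomial time. Without that condition, the conclusions hold for a polynomial-time procedure with storage
\[
\tO\big(s^2p+p\min\{\sqrt{sN},\ p(1+\|\beta^0\|_2^2)\}\big).
\]
\end{corollary}

\begin{remark}
Even for i.i.d.\ data, Corollary~\ref{cor} improves on Theorem 3 of \citet{LHLH}, using a different estimator. The admissible sparsity grows from below $N^{1/4}$ to $o(\sqrt N/\log p)$. The conditions on $b$, on the first batch, on $s_r$ and on the boundedness of the nodewise projection all disappear. The variance bound $\phi(J_N^{-1})_{rr}$ is the limiting variance of the offline debiased lasso.
\end{remark}

\begin{remark}\label{rem:bits}
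With probability tending to one, all stored numbers have size polynomial in $pN$, as do all factors that multiply them in the proofs. Rounding them to multiples of $(pN)^{-C}$, with $C$ large, perturbs the inequalities in the proofs negligibly. Hence $O(\ell)$ bits per number suffice, and the storage bounds hold in bits up to this factor.
\end{remark}

We turn to lower bounds. Suppose that $0$ is interior to $I_0$, and fix a large constant $C_0$. Let $\mathcal P$ be the class of streams made of two batches of size $N/2$, each i.i.d.\ with its own covariate law, such that $\|\beta^0\|_0\le s$, (A1) holds with $K=1$, and the eigenvalues of $J_N$ lie in $[1/C_0,C_0]$. All these streams satisfy Assumption~\ref{ass}. An \emph{$M$-bit estimator} is any function of the second batch and an $M$-bit summary of the first. Both stages may use unlimited computation and shared random numbers. Every one-pass algorithm with $M$ bits of memory is of this form.

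\begin{theorem}\label{thm:lower}
Let $N,p,s\to\infty$, and let $\widetilde\beta$ be any sequence of $M$-bit estimators.
\begin{enumerate}
\item[(a)] If $s^2=o(N)$ and $M=o\{p\min(s^2,p)/\ell\}$, then for every fixed $\Lambda>0$,
\[
\liminf\ \sup_{\mathcal P}P\big(\sqrt N|\widetilde\beta_1-\beta_1^0|\ge\Lambda\big)\ge1/2 .
\]
\item[(b)] If $s\ell=o(p)$ and $M=o(sp)$, then
\[
\liminf\ \sup_{\mathcal P}P\big(\|\widetilde\beta-\beta^0\|_1\ge c\sqrt{s/\ell}\,\big)\ge1/3 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By part (a), the $\tO(s^2p)$ storage in Corollary~\ref{cor} is optimal up to logarithms when $s^2\le p$. This covers every case with $p\ge N$. In particular, the $O(p)$ storage of \citet{ADL} is unattainable on $\mathcal P$ once $s$ exceeds a power of $\ell$.

For estimation, suppose that $s\ell^4=o(N)$. Inequality \eqref{eq:sst} below, applied to each batch, shows that the sample Gram matrix of a stream in $\mathcal P$ is compatible with probability tending to one. Theorems~\ref{thm:lasso} and~\ref{thm:anchor}(a) with $\rho=1$ then give the lasso rate $s\sqrt{\log p/N}$ with $\tO(sp)$ bits. By part (b), $o(sp)$ bits cannot give this rate when $s\ell=o(p)$.
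\end{remark}

\section{Discussion}\label{sec:disc}
Online inference in a sparse GLM does not require homogeneous covariates. It is possible for every order of arrival in the range $s\log p=o(\sqrt N)$, and for $s^2\le p$ its memory cost is $s^2p$ up to logarithms.

Two questions remain. First, rule (a) sums over all sparse vectors on a grid, so it does not run in polynomial time. We attain $\tO(s^2p)$ memory in polynomial time when the initial segments are compatible, and for every order when $s\ge N^{1/3}$. We do not know whether this is always possible. Second, when $p<s^2$, which forces $p=o(N)$, our lower bound is about $p^2$ and our upper bound about $s^2p$. We also note that $\beta^0$ is assumed constant along the stream, and that we have not studied finite-sample tuning.

\section*{Appendix}
Under (A1), the $\varepsilon_i$ are, given the covariates, independent, centered and uniformly sub-exponential, with variances $\phi g'(\eta_i)$.

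\begin{proof}[Proof of Theorem~\ref{thm:lasso}]
Put $d_i=g(\eta_i)-g(a_i)$. Then
\[
-\nabla\widetilde L(\beta^0)=\frac1{|\mT|}\sum_{i\in\mT}x_i\varepsilon_i+\bigg(\frac1{|\mT|}\sum_{i\in\mT}x_id_i-\frac1m\sum_{t=1}^mx_{i_t}d_{i_t}\bigg).
\]
By Bernstein's inequality, the first term has sup norm at most $\lambda/4$ with probability at least $1-2e^{-\zeta}$. Nemirovski's inequality states that $\E\|\sum_tX_t\|_\infty^2\le C\log p\sum_t\E\|X_t\|_\infty^2$ for independent centered vectors in $\R^p$ \citep{Duembgen}. Given the data and the anchors, it bounds the expected squared sup norm of the second term by $CR_N\log p/(m|\mT|)$. On $\{R_N\le\bar R\}$, that norm therefore exceeds $\lambda/4$ with probability at most $C\bar R/m$.

Let $\widetilde\Sigma$ be the Gram matrix of $m$ i.i.d.\ vectors with entries bounded by $K$ and second moment matrix $\Sigma$. Theorem 1 of \citet{SST}, applied to the squared loss and the unit $\ell_1$-ball, shows that with probability at least $1-e^{-\zeta}$,
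\begin{equation}\label{eq:sst}
u^\top\Sigma u\le2u^\top\widetilde\Sigma u+C\frac{\zeta\log^3m}m\|u\|_1^2\qquad\text{for all }u.
\end{equation}
We use this for the $m$ draws, with $\Sigma=\Sigma_\mT$.

On these events the penalized objective is coercive, so a minimizer exists. Since $g'\ge c_g$, the error $\delta=\hb-\beta^0$ satisfies
\[
c_g\delta^\top\widetilde\Sigma\delta+\lambda\|\delta_{S^c}\|_1\le3\lambda\|\delta_S\|_1 .
\]
Compatibility gives $\|\delta\|_1^2\le Cs\,\delta^\top\Sigma_\mT\delta$. For large $C_2$, \eqref{eq:sst} then gives $\delta^\top\Sigma_\mT\delta\le4\delta^\top\widetilde\Sigma\delta\le C\lambda\|\delta\|_1$. Both claims follow.
\end{proof}

We will use the following consequence of Bernstein's inequality.
\begin{enumerate}
\item[$(\ast)$] Let $J_{N'}$ be compatible, $\zeta\ge\log p$ and $\rho N'\ge Cs^2\zeta$. With probability at least $1-Ce^{-\zeta}$, the number of training observations among the first $N'$ lies in $[\rho N'/2,2\rho N']$, and their Gram matrix is compatible.
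\end{enumerate}
Indeed, with this probability $(\rho N')^{-1}\sum_{i\in\mT,\,i\le N'}g'(\eta_i)x_ix_i^\top$ differs entrywise from $J_{N'}$ by at most $C\sqrt{\zeta/(\rho N')}$, which is a small multiple of $1/s$.

\begin{proof}[Proof of Theorem~\ref{thm:anchor}]
Let $R'$ be the part of $R_N$ that comes from $\mT$. If $\iota$ is Bernoulli$(\rho)$ and $0\le x\le1$, then $\E e^{-\iota x}\le e^{-\rho x/2}$. Each anchor is computed before the assignment to $\mT$, so $\E\exp\{(\rho R_N/2-R')/|I|^2\}\le1$. Hence $\rho R_N\le2R'+O_p(1)$.

In parts (a), (c) and (d) it thus suffices to bound $R'$. There we condition on the covariates and $\mT$, and index the training observations by $t$. Any other observation gets its anchor from the same rule, without an update. Note that (A1) and (A2) imply $\|\beta^0\|_1\le C\sqrt s$.

\medskip\noindent\emph{Part (a).} The rule combines exponential weights on sparse vectors \citep{Gerch}, defensive forecasting \citep{VTS} and the sketch of \citet{AMS}. Let $\mathbb F$ be the set of $s$-sparse vectors with entries in $(sN)^{-1}\mathbb Z\cap[-N,N]$. Some $f^*\in\mathbb F$ has $\|f^*-\beta^0\|_1\le1/N$. Put
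\[
h=\log(N|\mathbb F|)\le Cs\ell,\quad q=\lceil h\log N\rceil,\quad D=\log^2N,\quad\alpha=\frac{c_g}{16D^2},\quad\kappa=2\alpha^2D^2=\frac{\alpha c_g}8 .
\]
Let $z_t$ be $y_t-g(a_t)$ clipped to $[-D,D]$. Its conditional mean given the past is $d_t=g(\eta_t)-g(a_t)+O(N^{-2})$. Draw $\pi_t$ independently and uniformly from $\{\pm q^{-1/2}\}^q$. With $\Delta_t(f)=x_t^\top f-a_t$, define
\begin{gather*}
Q_t(f)=\sum_{j\le t}\Delta_j(f)^2,\qquad\widetilde Q_t(f)=\Big\|\sum_{j\le t}\pi_j\Delta_j(f)\Big\|_2^2,\\
W_t(f)=\exp\Big\{\alpha\sum_{j\le t}z_j\Delta_j(f)-\kappa\widetilde Q_t(f)\Big\}.
\end{gather*}
The function $W_t$ is determined by $O(qp)$ running sums. Let $\psi$ denote clipping at $\pm1/(2\alpha D)$. We take $a_t$ to be a zero in $I$ of the continuous nonincreasing function $a\mapsto\sum_fW_{t-1}(f)\psi(x_t^\top f-a)$. If this function is positive throughout $I$ we take the right endpoint, and if negative the left. Since $I_0$ is interior to $I$, in all cases
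\begin{equation}\label{eq:defensive}
d_t\sum_{f\in\mathbb F}W_{t-1}(f)\psi\{\Delta_t(f)\}\le0 .
\end{equation}

\emph{Concentration.} With probability tending to one, for all $t$ and $f$,
\begin{equation}\label{eq:good}
\alpha\Big|\sum_{j\le t}(z_j-d_j)\Delta_j\Big|\le\frac{\kappa Q_t}8+2h,\qquad|\widetilde Q_t-Q_t|\le\frac{\max(Q_t,1)}2 .
\end{equation}
For the first bound, apply the maximal inequality to the supermartingales
\[
\exp\Big\{\pm\frac\alpha2\sum_{j\le t}(z_j-d_j)\Delta_j-\frac{\alpha^2D^2Q_t}8\Big\}.
\]
The total failure probability is at most $2|\mathbb F|e^{-h}=2/N$.

For the second, $\widetilde Q_t-Q_t$ is a martingale whose increments are conditionally sub-Gaussian with variance proxy $4\Delta_t^2\widetilde Q_{t-1}/q$, and $Q_t$ is predictable. Fix $L\ge1$. Stop just before $Q_t$ exceeds $L$, or when $|\widetilde Q_t-Q_t|$ first exceeds $L/4$. The total variance proxy is at most $5L^2/q$, so the latter happens with probability at most $2e^{-q/160}$. A union bound over $f$ and $O(\log N)$ dyadic values of $L$ proves \eqref{eq:good}.

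\emph{The potential.} Call $f$ live at time $t$ if $\widetilde Q_j(f)\le q/(4\kappa)$ for all $j<t$. For live $f$, averaging over $\pi_t$ gives
\[
\E_{\pi_t}\frac{W_t}{W_{t-1}}\le\exp\Big(\alpha z_t\Delta_t-\kappa\Delta_t^2+\frac{2\kappa^2\Delta_t^2\widetilde Q_{t-1}}q\Big)\le e^{\alpha z_t\Delta_t-\alpha^2D^2\Delta_t^2}\le1+\alpha z_t\psi(\Delta_t).
\]
The last step uses that clipping $\Delta_t$ can only increase the exponent, and that $e^{x-x^2}\le1+x$ for $|x|\le1/2$. Let $\Psi_t$ be the sum of the weights, where each $W_t(f)$ is updated only while $f$ is live. By \eqref{eq:defensive} and $|\alpha d_t\psi|\le1/2$,
\[
\E(\Psi_t-\Psi_{t-1}\mid\text{past})\le\frac12\sum_{f\text{ not live}}W_{t-1}(f).
\]

Let $R_t'=\sum_{j\le t}(a_j-\eta_j)^2$. Let $t^*$ be the first time at which \eqref{eq:good} fails or $R_t'>h/\kappa$, and let $t^*=|\mT|$ if there is none. If $t\le t^*$ and $f$ is not live, then $Q_{t-1}\ge q/(6\kappa)$ and $\widetilde Q_{t-1}\ge Q_{t-1}/2$. Also
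\[
\alpha\sum_{j<t}d_j\Delta_j\le\frac{\kappa Q_{t-1}}8+\frac1{D^2}\sum_{j<t}d_j^2\le\frac{\kappa Q_{t-1}}8+Ch .
\]
So $\log W_{t-1}(f)\le Ch-\kappa Q_{t-1}/4\le Ch-q/24\le-h$ for large $N$. It follows that $\E\Psi_{t^*}\le2|\mathbb F|$, and $\Psi_{t^*}\le e^h$ with probability at least $1-2/N$.

Assume this event and \eqref{eq:good}. We have $Q_{t^*}(f^*)=R'_{t^*}+O(1)\le h/\kappa+O(1)$, so $f^*$ is live up to $t^*$. Moreover $d_j\Delta_j(f^*)\ge c_g\Delta_j(f^*)^2-C/N$. Since $\alpha c_g=8\kappa$, \eqref{eq:good} gives
\[
h\ge\log W_{t^*}(f^*)\ge6\kappa Q_{t^*}(f^*)-2h-1 .
\]
Thus $R'_{t^*}<h/\kappa$ for large $N$. Hence $t^*=|\mT|$ and $R'\le h/\kappa\le Cs\ell^5$.

\medskip\noindent\emph{Part (b).} At each time $N'=2^j\le N$, compute the estimator of Theorem~\ref{thm:lasso} with $\zeta=\ell$. For each $j$ use a separate set of $m'=\lceil s^2\ell^4/\rho\rceil$ draws. Until time $2N'$, the anchor is the resulting linear predictor projected onto $I$.

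The first $Cs^2\ell/\rho$ observations contribute $O(s^2\ell/\rho)$ to $R_N$. Afterwards, whenever $(\ast)$ and the bound of Theorem~\ref{thm:lasso} hold at time $N'$, the next $N'$ observations contribute at most $N'K^2\cdot Cs^2\ell/(\rho N')$. Apply Theorem~\ref{thm:lasso} inductively with $\bar R=Cs^2\ell^2/\rho$. This gives $R_N\le\bar R$, except with probability $C(e^{-\ell}+\bar R/m')\log N\to0$.

\medskip\noindent\emph{Part (c).} Run AdaHedge on an $\ell_1$-ball of radius $C\sqrt s$ that contains $\beta^0$. Denote its points by $f_t$, let $a_t$ be the projection of $x_t^\top f_t$ onto $I$, and use $h_t=\{g(a_t)-y_t\}x_t$. The conditional mean of $h_t^\top(f_t-\beta^0)$ is at least $c_g(a_t-\eta_t)^2$. So \eqref{eq:regret} gives $\E R'\le C\sqrt{sN\log p}$.

\medskip\noindent\emph{Part (d).} We use a version of the online Newton step \citep{HAK}. Let $G_0$ be $2pK^2C_g^2/c_g$ times the identity and $G_t=G_{t-1}+c_gx_tx_t^\top$. Put $f_1=0$ and $f_{t+1}=f_t+G_t^{-1}x_t\{y_t-g(x_t^\top f_t)\}$, and project $x_t^\top f_t$ onto $I$. Let $\Psi_t=(f_{t+1}-\beta^0)^\top G_t(f_{t+1}-\beta^0)$. Expanding the square and using $x_t^\top G_t^{-1}x_t\le c_g/(2C_g^2)$ gives
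\[
\E(\Psi_t-\Psi_{t-1})\le-\frac{c_g}2\E\{x_t^\top(f_t-\beta^0)\}^2+Cx_t^\top G_t^{-1}x_t .
\]
Sum over $t$ and use $c_g\sum_tx_t^\top G_t^{-1}x_t\le\log(\det G_{|\mT|}/\det G_0)\le Cp\log N$.
\end{proof}

The proof of Theorem~\ref{thm:main} uses the following lemma, which is proved at the end.

\begin{lemma}\label{lem:sketch}
Fix the data, the anchors, $\mM$, $u$ and $\beta$. Suppose that $x_i^\top\beta\in I$ for all $i\in\mM$ and $\sum_{i\in\mM}(x_i^\top\beta-a_i)^2\le\rho m$. Then
\[
\E\{\widehat\Gamma(u,\beta)-\Gamma(u,\beta)\}^2\le C\rho\sum_{i\in\mM}(x_i^\top u)^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=\hb-\beta^0$. Since $m/(s\log p)^2\to\infty$, the condition on $m$ in Theorem~\ref{thm:lasso} holds. That theorem with $\bar R=\rho m$, together with $(\ast)$, gives $\|\delta\|_1\le Cs\sqrt{\log p/(\rho N)}=o(B)$ with probability tending to one. Also $n/N\to1$ in probability, and $B\to0$.

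Let $\mF_0$ be generated by all covariates, $\mT$, the training responses, and the random numbers used for the anchors and $\hb$. Let $\mF_t$ contain in addition the indices and responses of the first $t$ reservoir observations. We work on the $\mF_0$-event $\{\|\delta\|_1\le B,\ n\ge k\}$, and $\Pn$ denotes the average over $\mM$.

\medskip\noindent\emph{Step 1: orthogonality.} Let $Q=k^{-1}\sum_{t\le k}w_tv_t^2$. We have $h_t^\top u_{t,-r}=w_tv_t(v_t-\tx_{t,r})$. So \eqref{eq:regret}, with the best comparator, gives
\[
Q-\htau+A\Big\|\frac1k\sum_{t\le k}h_t\Big\|_\infty\le C\sqrt{\rho Q}.
\]
By the Cauchy--Schwarz inequality $|\htau|\le C\sqrt Q$. Hence, deterministically,
\begin{equation}\label{eq:balance}
Q+|\htau|\le C,\qquad\htau\ge Q-C\sqrt\rho,\qquad\Big\|\frac1k\sum_{t\le k}w_tv_t\tx_t-\htau e_r\Big\|_\infty\le\frac CA .
\end{equation}

\noindent\emph{Step 2: curvature.} Given $\mF_{t-1}$ and $\tx_t$, the mean of $h_t'^\top(\beta_t-\beta^0)$ is at least $c_g|v_t|\{\tx_t^\top(\beta_t-\beta^0)\}^2$, and the mean of $\|h_t'\|_\infty^2$ is at most $Cv_t^2$. The vector $\beta^0$ lies in the second ball. So \eqref{eq:regret} and \eqref{eq:balance} give
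\begin{equation}\label{eq:curv}
\E\,\frac1k\sum_{t\le k}|v_t|\{\tx_t^\top(\beta_t-\beta^0)\}^2\le CB\sqrt{\frac{\log p}k}=\frac{C\rho}{\sqrt N}.
\end{equation}

\noindent\emph{Step 3: from the reservoir to the main set.} Let $F_t$ be $\mF_{t-1}$-measurable functions, with $t$ ranging over either half of the reservoir. Then
\begin{equation}\label{eq:transfer}
\E\Big[\frac1k\sum_t\{F_t(\tx_t)-\Pn F_t\}\Big]^2\le\frac4{k^2}\sum_t\E F_t(\tx_t)^2 .
\end{equation}
To see this, consider the non-training observations other than the first $t-1$ in the reservoir, and let $\bar F_t$ be the average of $F_t$ over them. Given $\mF_{t-1}$, the point $\tx_t$ is a uniform draw from these observations, and $\mM$ is a simple random sample of size $n$ from them. Thus the $F_t(\tx_t)-\bar F_t$ are martingale differences, and $\E(\Pn F_t-\bar F_t)^2\le\E F_t(\tx_t)^2/n$. Since $n\ge k$, \eqref{eq:transfer} follows.

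\medskip\noindent\emph{Step 4: the variance.} Let $H=\Pn\{g'(\eta)(x^\top\bar u)^2\}$. Apply \eqref{eq:transfer} to $F_t(x)=g'(x^\top\beta^0)(x^\top u_t)^2$, for which $F_t(\tx_t)^2\le C(1+A)^2v_t^2$. We have $(1+A)^2=o(k)$ and $w_t=g'(\tx_t^\top\beta^0)+O(B)$. By convexity, $H\le k^{-1}\sum_{t\le k}\Pn F_t=Q+o_p(1)$.

For a lower bound, take $\theta$ from (A3) and set $\vartheta_i=x_i^\top\theta\,\mathbf 1\{|x_i^\top\theta|\le\sqrt{N/\log p}\}$. The truncation changes $J_N\theta$ by at most $KV\sqrt{\log p/N}$ in sup norm. By Chebyshev's inequality, $N^{-1}\sum_{i\le N}g'(\eta_i)\vartheta_i^2\le V+o_p(1)$. Given its size, $\mM$ is a simple random sample of $\{1,\dots,N\}$, independent of the data. Apply Bernstein's inequality first to the independent observations and then to this sample, as permitted by \citet[Theorem 4]{Hoeffding}. We obtain
\[
\|\Pn\{g'(\eta)\vartheta x\}-e_r\|_\infty=O_p(\sqrt{\log p/N}),\qquad\Pn\{g'(\eta)\vartheta^2\}\le V+o_p(1).
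\]
Now $\bar u_r=1$ and $\|\bar u\|_1\sqrt{\log p/N}\to0$. Hence $1\le[\{V+o_p(1)\}H]^{1/2}+o_p(1)$. With \eqref{eq:balance}, this yields
\begin{equation}\label{eq:H}
1/V-o_p(1)\le H\le\htau+o_p(1)\le C+o_p(1).
\end{equation}

\noindent\emph{Step 5: the expansion.} With probability tending to one, all $x_i^\top\hb$ lie in $I$ and
\[
\sum_{i\in\mM}(x_i^\top\hb-a_i)^2\le2R_N+2K^2NB^2\le\rho m.
\]
The pair $(\bar u,\hb)$ does not depend on the Poisson variables. Put $f(x)=g(x^\top\beta^0)-g(x^\top\hb)$. Lemma~\ref{lem:sketch} and \eqref{eq:H} give
\[
\frac{\bar u^\top T-\widehat\Gamma(\bar u,\hb)}n=\Pn\{(x^\top\bar u)\varepsilon\}+\Pn\{(x^\top\bar u)f(x)\}+O_p(\sqrt{\rho/N}).
\]
Since $|f(x_i)|\le CB$, \eqref{eq:transfer} with $F_t(x)=(x^\top u_t)f(x)$ shows that
\[
\Pn\{(x^\top\bar u)f(x)\}=\frac1k\sum_{t\le k}v_tf(\tx_t)+O_p(B/\sqrt k).
\]
By the definition of $\widehat D$,
\begin{align*}
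\frac1k\sum_{t\le k}v_tf(\tx_t)+\widehat D={}&\frac1k\sum_{t\le k}v_t\{g(\tx_t^\top\beta^0)-g(\tx_t^\top\beta_t)-w_t\tx_t^\top(\beta^0-\beta_t)\}\\
&-\Big(\frac1k\sum_{t\le k}w_tv_t\tx_t\Big)^\top\delta .
\end{align*}
The first term on the right is $O_p(\rho/\sqrt N)$, by \eqref{eq:curv} and the Lipschitz property of $g'$. The second is $-\htau\delta_r+O(B/A)$ by \eqref{eq:balance}. Both $B/A$ and $B/\sqrt k$ are at most $\sqrt{\rho/N}$. Therefore
\[
\htau(\bon-\beta_r^0)=\Pn\{(x^\top\bar u)\varepsilon\}+O_p(\sqrt{\rho/N}).
\]
The vector $\bar u$ does not depend on the responses in $\mM$. Given $\mF_{2k}$, the quantity $\sqrt n\,\Pn\{(x^\top\bar u)\varepsilon\}$ is thus a sum of independent centered terms with total variance $\phi H$. Its Lyapunov ratio is at most $C(1+A)/\sqrt{nH}=o_p(1)$. This proves the stated expansion, and asymptotic normality after division by $\sqrt{\phi H}$.

\medskip\noindent\emph{Step 6: the standard error.} For $j\le k<t$, the points $\tx_t$ and $\tx_j$ have the same law given $\mF_{j-1}$. Hence $\E(\tx_t^\top\bar u)^2\le k^{-1}\sum_{j\le k}\E v_j^2\le C$, and $\E(\tx_t^\top\bar u)^4\le C(1+A)^2=o(k)$. Chebyshev's inequality for the responses, followed by \eqref{eq:transfer}, gives
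\[
\htau^2\widehat\sigma^2=\frac\phi k\sum_{t>k}g'(\tx_t^\top\beta^0)(\tx_t^\top\bar u)^2+o_p(1)=\phi H+o_p(1).
\]
This gives the studentized limit. Finally, $\widehat\sigma^2\le\phi/H+o_p(1)\le\phi V+o_p(1)$ by \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The argument follows the pattern of the index problem in one-way communication. The first batch contains a large random matrix, and the second batch determines which part of it was needed.

\medskip\noindent\emph{The design.} Let $h\le p/4$, and let $d=1$ or $d\le h/(6\ell)$. Put $L=\lfloor(p-1)/(d+h)\rfloor$, so that $Lh\ge cp$. Split the coordinates into $\{1\}$, a set $\mA$ of size $Ld$, and the rest $\mB$. Let $G\in\R^{\mA\times\mB}$ have $L$ diagonal blocks of size $d\times h$ and zeros elsewhere. The entries of the blocks are independent and uniform on $\{\pm h^{-1/2}\}$, so each row $G_a$ is a unit vector.

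We have $\|G\|_{\rm op}\le C$ with probability tending to one. This is trivial for $d=1$. Otherwise $h\ge6\ell$, and each block violates the bound with probability at most $2e^{-h}$ \citep[Theorem 4.4.5]{Vershynin}.

In the first batch, the covariate vector has coordinates $(0,z,G^\top z)$ on $(\{1\},\mA,\mB)$. Here $z$ is a vector of independent signs conditioned on $\|G^\top z\|_\infty\le1$. By Hoeffding's inequality, the conditioning removes probability at most $2p(pN)^{-3}$. So the eigenvalues of $\E zz^\top$ lie in $[1/2,2]$. In the second batch, the coordinates in $\{1\}\cup\mB$ are independent signs. Those in $\mA$ vanish, except that in part (a) one coordinate $a\in\mA$ is a copy of coordinate $1$.

Let $\Sigma$ be the average second moment matrix. Up to constant factors, $u^\top\Sigma u$ equals
\[
\|u_\mA+Gu_\mB\|_2^2+\|u_\mB\|_2^2+(u_1+u_a)^2,
\]
with $u_a$ omitted in part (b). When $\|G\|_{\rm op}\le C$, this is of order $\|u\|_2^2$, as $\mathcal P$ requires. In that case both covariate laws also satisfy $\E(x^\top u)^4\le C\|u\|_2^4$. Both laws are symmetric.

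Write $P_\beta$ for the law of the data and $c_0=g'(0)/\phi$. If $\beta,\delta,\delta'$ have small $\ell_1$ norms, then
\begin{equation}\label{eq:chi}
\int\frac{dP_{\beta+\delta}\,dP_{\beta+\delta'}}{dP_\beta}\le\exp\{c_0N\delta^\top\Sigma\delta'+CN(\|\beta\|_2^4+\|\delta\|_2^4+\|\delta'\|_2^4)\}.
\end{equation}
Indeed, for one observation with $(\eta,t,t')=(x^\top\beta,x^\top\delta,x^\top\delta')$, the integral over $y$ equals
\[
\exp[\{\Phi(\eta+t+t')-\Phi(\eta+t)-\Phi(\eta+t')+\Phi(\eta)\}/\phi].
\]
This is $1+c_0tt'$ plus a homogeneous cubic plus $O(\eta^4+t^4+t'^4)$, and the cubic has mean zero by symmetry. The analogue of \eqref{eq:chi} holds for the second batch alone.

Below, $U$ denotes the shared random numbers and $W$ the $M$-bit summary.

\medskip\noindent\emph{Part (a).} Choose $h\to\infty$ with $h=o(s^2)$, $h\le p/4$ and $M=o(ph/\ell)$. Let $d=\max\{1,\lfloor h/(6\ell)\rfloor\}$, so that $M=o(Ldh)$. Draw $a\in\mA$ and $\sigma\in\{\pm1\}$ uniformly and independently, and set
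\[
\bar\beta=\sigma\Lambda N^{-1/2}(1,\,-GG_a,\,G_a).
\]
This vector need not be $s$-sparse. We first show that $\sigma$ cannot be recovered under $\bar\beta$, and then replace $\bar\beta$ by a sparse vector.

\emph{The dense parameter.} In the first batch $x^\top\bar\beta=0$, so $(G,U,W)$ is independent of $(a,\sigma)$. In the second batch $x^\top\bar\beta=\sigma\Lambda N^{-1/2}x_\mB^\top G_a$, because $\bar\beta_1+\bar\beta_a=0$. Let $\Pi$ be the law of $G_a$ given $(U,W,a)$, and let $\mathrm{KL}$ be its divergence from the law of $G_a$ given $a$. The rows of $G$ are independent and $W$ has $M$ bits, so $\E\,\mathrm{KL}\le M/(Ld)=o(h)$.

For a fixed unit vector $v$, $\E\exp\{h(G_a^\top v)^2/4\}\le\sqrt2$. By the Donsker--Varadhan inequality, two independent draws $\gamma,\gamma'$ from $\Pi$ therefore satisfy $\E_\Pi(\gamma^\top\gamma')^2\le4(\mathrm{KL}+1)/h$. By \eqref{eq:chi}, the $\chi^2$-divergence of the second batch given $(U,W,a,\sigma)$, from its law given $a$ under the zero parameter, is at most
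\[
\E_\Pi\exp\{c_0\Lambda^2\gamma^\top\gamma'/2+o(1)\}-1 .
\]
This tends to zero in mean, since $|\gamma^\top\gamma'|\le1$. So the laws of the estimator's input under $\sigma=1$ and $\sigma=-1$ have total variation distance $o(1)$.

\emph{Sparsification.} We show that a Maurey-type random rounding of $\bar\beta$ cannot be detected. Fix $(G,a,\sigma)$ with $\|G\|_{\rm op}\le C$; constants may now depend on $\Lambda$. We have $\sqrt N\|\bar\beta\|_2\le C$ and $\sqrt N\|\bar\beta\|_1\le C\sqrt h$. Let $\tau\to0$ so slowly that $\sqrt h/\tau+1/\tau^2=o(s)$.

For each $j$ with $\sqrt N|\bar\beta_j|\le\tau$, independently set $\beta_j=\operatorname{sign}(\bar\beta_j)\tau/\sqrt N$ with probability $\sqrt N|\bar\beta_j|/\tau$, and $\beta_j=0$ otherwise. Keep the other coordinates, which include the first. Then $\E\|\beta\|_0=o(s)$. The vector $\xi=\sqrt N(\beta-\bar\beta)$ has independent centered entries bounded by $\tau$. Their variances $\nu_j\le\tau\sqrt N|\bar\beta_j|$ satisfy $\|\nu\|_2^2\le C\tau^2$.

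Put $t=c_0\Sigma\xi$. Each $t_j$ is a sum of independent centered terms bounded by $C\tau$, and has bounded variance. Hence
\[
\E\,t_j^2e^{|t_j|}\le C(\E\cosh2t_j-1)\le C\sum_l\Sigma_{jl}^2\nu_l .
\]
The symmetric matrix $(\Sigma_{jl}^2)$ has bounded row sums, so $\E\sum_j\nu_jt_j^2e^{|t_j|}\le C\tau^2$. Thus the event
\[
\mathcal E=\Big\{\|\beta\|_0\le s,\ \sum_j\nu_jt_j^2e^{|t_j|}\le\tau\Big\}
\]
has probability $1-o(1)$. On $\mathcal E$ we have $\|\beta\|_1=o(1)$ and $N\|\beta\|_2^4=o(1)$, because $s^2=o(N)$. In particular the stream belongs to $\mathcal P$. For $\xi\in\mathcal E$ and an independent copy $\xi'$,
\[
\E_{\xi'}e^{t^\top\xi'}\le\exp\Big(\sum_j\nu_jt_j^2e^{|t_j|}\Big)\le e^\tau .
\]
By \eqref{eq:chi}, the $\chi^2$-divergence of the mixture $\E(P_\beta\mid\mathcal E)$ from $P_{\bar\beta}$ is at most $e^{\tau+o(1)}/P(\mathcal E)^2-1=o(1)$, uniformly in $(G,a,\sigma)$.

After conditioning on $\|G\|_{\rm op}\le C$, we have a prior on $\mathcal P$ under which $\beta_1^0=\sigma\Lambda/\sqrt N$ and every $M$-bit guess of $\sigma$ errs with probability $1/2-o(1)$. If $\sqrt N|\widetilde\beta_1-\beta_1^0|<\Lambda$, then $\widetilde\beta_1$ has sign $\sigma$. This proves (a).

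\medskip\noindent\emph{Part (b).} Take $d=s-1$ and $h=\lceil6d\ell\rceil$, so that again $M=o(Ldh)$. Draw $j$ uniformly from the $Lh$ nonzero columns of $G$. Let $\beta^0=c_1(0,-Ge_j,e_j)$, where $c_1>0$ and $\pm c_1\in I_0$. This vector is $s$-sparse. The linear predictor vanishes in the first batch, and the law of the second batch depends only on $j$.

The $Ldh$ signs in $G$ are independent, so their average mutual information with $W$, given $U$, is $o(1)$. By Pinsker's inequality, any guess of the $d$ signs in column $j$ makes at least $\{1/2-o(1)\}d$ errors on average. It therefore makes at least $d/4$ errors with probability at least $1/3-o(1)$. Apply this to the signs of $-\widetilde\beta_\mA$. Each error adds at least $c_1/\sqrt h$ to $\|\widetilde\beta-\beta^0\|_1$, and $d/\sqrt h\ge c\sqrt{s/\ell}$. Conditioning on $\|G\|_{\rm op}\le C$ changes the probability by $o(1)$.
\end{proof}

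\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Put $v_i=x_i^\top u$ and $\Delta_i=x_i^\top\beta-a_i$. Then $\Gamma(u,\beta)=\sum_jc_j\Gamma_j$, where
\[
\Gamma_j=\sum_{i\in\mM}v_ie^{\im\omega_ja_i}(e^{\im\omega_j\Delta_i}-1),\qquad|\Gamma_j|\le|\omega_j|\sqrt{\rho m}\,\|v\|_2 .
\]
In a cell of frequency $\omega_j$, let $X=Z^\top\beta-Z_0=\sum_i(\xi_i-\xi_i')\Delta_i$. Then
\[
\varphi_j:=\E e^{\im\omega_jX}=\exp\Big\{-2\nu_j\sum_i(1-\cos\omega_j\Delta_i)\Big\}\ge e^{-1}>1/3 .
\]
The Poisson identity $\E\{(\xi/\nu-1)F(\xi)\}=\E\{F(\xi+1)-F(\xi)\}$ gives $\E(u^\top Ye^{\im\omega_jX})=\varphi_j\Gamma_j$. Also $\E|u^\top Y|^2=\|v\|_2^2/\nu_j=\omega_j^2\rho m\|v\|_2^2$.

The $j$th ratio in $\widehat\Gamma$ differs from $\Gamma_j$ by at most
\[
3\,|\operatorname{av}_j(u^\top Ye^{\im\omega_jX})-\varphi_j\Gamma_j|+3\,|\Gamma_j|\,|\operatorname{av}_j\cos(\omega_jX)-\varphi_j| .
\]
The $L^2$ norm of this bound is at most $6|\omega_j|\sqrt{\rho m/m_j}\,\|v\|_2\le Cj^2\sqrt\rho\,\|v\|_2$. The omitted terms with $|j|>m$ satisfy $|\Gamma_j|\le Cj^2\sqrt\rho\,\|v\|_2$ as well, and $\Gamma_0=0$. Since $\sum_jj^2|c_j|<\infty$, Minkowski's inequality completes the proof.
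\end{proof}

\end{document}
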